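\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Lipschitz triviality of semi-radial mixed polynomials]{Lipschitz triviality of semi-radial mixed polynomials: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a two-variable mixed polynomial that is semi-radial with weights $p\geq q$ and degree $d$. Medeiros, Sampaio and Sanchez Quiceno state that $\{f+\eps\theta\}$ is ambient bi-Lipschitz $V$-trivial along $\R$ if $\theta$ has radial degree greater than $d$, and near $\eps=0$ if this degree equals $d$. We show that both assertions are false as stated.

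We then prove a corrected theorem by integrating one Lipschitz vector field. The assertions hold for every $f$ when $\theta$ has degree at least $d+p-q$, and this bound is optimal for every pair of weights. They hold with the original bound $d$ when the argument of the variable of smaller weight is a Morse function with distinct critical values on the link of the principal part. All holomorphic principal parts are covered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mixed polynomial on $\C^2$ is a polynomial $f$ in $u,\bar u,v,\bar v$, or, equivalently, a real polynomial map $\R^4\to\R^2$. Since the work of Oka \cite{Oka}, weights and Newton polygons have been used to study the zero set $V(f)=f^{-1}(0)$. Bode \cite{Bode} realised many links by weighted homogeneous mixed polynomials, and Ara\'ujo dos Santos, Bode and Sanchez Quiceno \cite{ABS} gave conditions under which terms above the Newton boundary leave the link unchanged.

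Medeiros, Sampaio and Sanchez Quiceno \cite{MSS} consider the metric version of this problem. Fix weights $P=(p,q)$ for $(u,v)$, and write $d(P;f)$ for the least weighted degree of a term of $f$ and $f_P$ for the sum of the terms of that degree. The polynomial $f$ is semi-radial of radial-type $(P;d)$ if $d(P;f)=d$ and $f_P$ is a submersion along $V(f_P)\setminus\{0\}$. Their main triviality theorem \cite[Theorems 1.1 and 4.5]{MSS} is the following assertion.

\begin{itemize}
\item[$(*)$] \textit{If $f$ is semi-radial of radial-type $(P;d)$ and $d(P;\theta)\geq d$, then $\{f+\eps\theta\}$ is ambient bi-Lipschitz $V$-trivial along a neighbourhood of $\eps=0$. If $d(P;\theta)>d$, it is so along $\R$.}
\end{itemize}

The argument given there uses the deformed foliations of Kerner and Mendes \cite{KM}, refined Newton diagrams, a criterion for normal embedding, ambient isotopies of horns in $\R^3$, and the gluing of bi-Lipschitz maps. Looking for a simpler proof leads to two questions:
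\begin{itemize}
\item[$\mathcal{Q}_1$.] \textit{Does $(*)$ hold in the stated generality?}
\item[$\mathcal{Q}_2$.] \textit{Under which hypotheses does it have an elementary proof?}
\end{itemize}

The answer to $\mathcal{Q}_1$ is negative, so \textbf{$(*)$ cannot be proved at full strength}. For $P=(3,1)$, the families
\[
u\bar u-v^6+\rmi\eps\,(\re u)(\re v)^3
\qquad\text{and}\qquad
u\bar u-v^6+\rmi\eps\,(\re u)(\re v)^4
\]
contradict the case of equality and the case of strict inequality, respectively. They are instances of the next result.

\begin{theorem}\label{thm:false}
Let $P=(p,q)$ with $p>q$ coprime, and let $\delta$ be an integer with $0\leq\delta<p-q$. The polynomial $f=(u\bar u)^q-v^{2p}$ is semi-radial of radial-type $(P;d)$, $d=2pq$, and there is a mixed polynomial $\theta$ with $d(P;\theta)=d+\delta$ such that, for every $\eps\neq0$, the germs $(V(f+\eps\theta),0)$ and $(V(f),0)$ are not outer bi-Lipschitz equivalent.
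\end{theorem}

To answer $\mathcal{Q}_2$, we exchange $u$ and $v$ if necessary so that $p\geq q$. When $p>q$, the set
\[
L=\{(w,\rme^{\rmi\varphi})\in\C\times\Sph^1\mid f_P(w,\rme^{\rmi\varphi})=0\}
\]
is a compact smooth curve, possibly empty (see Section~\ref{sec:prep}). We consider the condition
\begin{equation}\tag{M}\label{M}
\begin{gathered}
\text{the critical points of }\varphi:L\to\R/2\pi\mathbb{Z}\text{, if any, are non-degenerate}\\
\text{and have pairwise distinct values.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be semi-radial of radial-type $(P;d)$, where $P=(p,q)$ and $p\geq q$, and let $d(P;\theta)\geq d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $d(P;\theta)\geq d+p-q$;
\item[(b)] $p>q$ and $f_P$ satisfies \eqref{M}.
\end{enumerate}
Then $\{f+\eps\theta\}$ is ambient bi-Lipschitz $V$-trivial along a neighbourhood of $\eps=0$. If $d(P;\theta)>d$, it is so along $\R$.
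\end{theorem}

Thus $(*)$ is true when $p=q$, and also whenever $f_P$ is holomorphic in the variable of larger weight (Corollary~\ref{cor:braid}). Theorem~\ref{thm:false} shows that the bound in (a) cannot be lowered for any $p>q$. When both (a) and (b) fail, we do not decide which individual families are trivial. We also do not examine the classification results \cite[Theorems 1.2--1.4]{MSS}.

Several ideas come from earlier work. Integration of Lipschitz vector fields is the standard method of Lipschitz equisingularity; see Mostowski \cite{Mos}. The bound in (a) is the one found by Fernandes and Ruas \cite{FR} for functions, and extended to maps by Costa, Saia and Soares J\'unior \cite{CSS12,CSS22}. We claim no novelty for its sufficiency. The cylindrical coordinates are those of \cite{ABS}, and the separate treatment of the zeros near $\{v=0\}$ follows \cite{MSS}. Case (b) rests on the classical infinitesimal stability of Morse functions \cite[Chapter III]{GG}, which we reprove in the form needed. The polynomial in Theorem~\ref{thm:false} is of the mixed Pham--Brieskorn type studied by Rabelo \cite{Rab}, and similar factors occur in \cite[Example 7.1]{MSS}, which is not semi-radial. Our proof of that theorem is an elementary form of Birbrair's invariance of horn exponents \cite{Bir}, using test arcs as Fernandes does in \cite{Fer}. To our knowledge, Theorem~\ref{thm:false} and criterion (b) are new.

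Section~\ref{sec:prelim} contains the definitions and two standard lemmas on vector fields. In Section~\ref{sec:prep}, Subsection~\ref{sub:locate} confines the zeros to a horn and a cone, and Subsection~\ref{sub:move} follows their motion inside the horn. Section~\ref{sec:triv} proves Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:false} and can be read independently. The proofs use only basic differential topology and the Picard--Lindel\"of and Gr\"onwall theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semi-radial mixed polynomials and $V$-equivalence}

All mixed polynomials vanish at the origin, and all differentials are real differentials. We write $z=(u,v)$, and $D_vf$ is the $\R$-linear map $\C\to\C$ obtained by differentiating in $v$. The following definitions are those used in \cite{MSS}.

\begin{definition}
Let $P=(p,q)$ be a pair of positive integers. A monomial of degree $i$ in $(u,\bar u)$ and degree $j$ in $(v,\bar v)$ has \textbf{radial degree} $ip+jq$. The least radial degree occurring in $f$ is $d(P;f)$, and the terms of that degree form the \textbf{principal part} $f_P$. We call $f$ \textbf{semi-radial} of radial-type $(P;d)$ if $d(P;f)=d$ and $Df_P$ has rank $2$ at every point of $V(f_P)\setminus\{0\}$.
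\end{definition}

\begin{definition}
Two mixed polynomials $f,g$ are \textbf{bi-Lipschitz $V$-equivalent} if there is a germ of homeomorphism $(V(f),0)\to(V(g),0)$ that is bi-Lipschitz for the Euclidean (outer) distance. The equivalence is \textbf{ambient} if it is the restriction of a bi-Lipschitz homeomorphism of $(\C^2,0)$. A family $\{F_\eps\}$ is \textbf{(ambient) bi-Lipschitz $V$-trivial} along an interval $I\ni0$ if every $F_\eps$, $\eps\in I$, is equivalent to $F_0$ in the corresponding sense.
\end{definition}

\subsection{Lipschitz vector fields}

\begin{definition}
A family of maps $X_\eps:\C^2\to\C^2$, $\eps\in\R$, is \textbf{admissible} if it is smooth in $(z,\eps)$ for $z\neq0$, vanishes at $z=0$, and is Lipschitz in $z$ with a constant independent of $\eps$.
\end{definition}

\begin{lemma}\label{lem:flow}
Let $F_\eps=f+\eps\theta$, let $X_\eps$ be admissible and let $\eta>0$. Suppose that, whenever $F_\eps(z)=0$, $0<|z|<\eta$ and $|\eps|<\eta$, we have at $z$
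\begin{equation}\label{eq:tangent}
\operatorname{rank}DF_\eps=2\qquad\text{and}\qquad \theta+DF_\eps(X_\eps)=0.
\end{equation}
Then $\{F_\eps\}$ is ambient bi-Lipschitz $V$-trivial along $(-\eta,\eta)$.
\end{lemma}

\begin{proof}
Let $C$ be the Lipschitz constant. The equation $dz/d\eps=X_\eps(z)$ defines homeomorphisms $\Phi_\eps$ of $\C^2$ fixing $0$, with $\Phi_0=\mathrm{id}$. By Gr\"onwall's inequality,
\[
\rme^{-C|\eps|}|z-z'|\leq|\Phi_\eps(z)-\Phi_\eps(z')|\leq\rme^{C|\eps|}|z-z'|.
\]
By \eqref{eq:tangent}, the equation $F_\eps(z)=0$ defines a closed submanifold of the region $\{0<|z|<\eta,\ |\eps|<\eta\}$, and $\partial_\eps+X_\eps$ is tangent to it. An integral curve in this region is therefore contained in the submanifold or disjoint from it. The curves starting at $(z,0)$ with $0<|z|<\eta\rme^{-C\eta}$ stay in the region for $|\eps|<\eta$. Hence $\Phi_\eps$ takes $(V(F_0),0)$ onto $(V(F_\eps),0)$.
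\end{proof}

\begin{lemma}\label{lem:scale}
Let $m\geq l\geq1$, and let $H:\C\times\Sph^1\times\R^2\to\C^2$ be smooth with compact support. Then the formulas
\[
X_\eps(r^mw,r^l\rme^{\rmi\varphi})=r^mH(w,\varphi,r,\eps)\quad(r>0),\qquad X_\eps(u,0)=0
\]
define an admissible family.
\end{lemma}

\begin{proof}
On the support, $r$ and $w$ are bounded, so $|u|$ and $|X_\eps|$ are $O(|v|^{m/l})$. Thus $X_\eps$ is continuous at $0$ and vanishes near each point $(u,0)$ with $u\neq0$. On the support we also have
\[
|Dr|=O(r^{1-l}),\qquad |D\varphi|=r^{-l},\qquad |Dw|=O(r^{-m}+r^{-l}).
\]
So $DX_\eps=O(1+r^{m-l})$ is uniformly bounded off the origin. Integration along segments gives the Lipschitz bound.
\end{proof}

\section{Some preparatory results}\label{sec:prep}

In this section and the next, $f$ is semi-radial of radial-type $(P;d)$, $k=p/q\geq1$, $d(P;\theta)\geq d$ and $F_\eps=f+\eps\theta$. We set
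\[
G(x,y,r,\eps)=r^{-d}F_\eps(r^px,r^qy).
\]
This is a real polynomial map on $\C^2\times\R^2$, and $G(x,y,0,0)=f_P(x,y)$.

If $p=q$, we may and do assume that $f_P(u,0)\neq0$ for $u\neq0$. Indeed, $V(f_P)$ is then the cone over a smooth curve $\Lambda=-\Lambda\subset\Sph^3$. Choose $e\in\Sph^3\setminus\Lambda$. The smooth map $z\mapsto\R e+\R z$, from $\Lambda$ to the surface of real $2$-planes containing $e$, is not onto. So some plane meets $V(f_P)$ only at $0$. A rotation of $\R^4$ takes it to $\{v=0\}$, and preserves radial degrees because $p=q$. We define $L$ as in the introduction in this case too.

\subsection{Locating the zeros}\label{sub:locate}

Write $f_P=h(u)+M(u)v+(\text{terms of degree}\geq2\text{ in }v,\bar v)$, where $M(u)=D_vf_P(u,0)$.

\begin{lemma}\label{lem:locate}
One of the following holds:
\begin{enumerate}
\item[(i)] $h(u)\neq0$ for all $u\neq0$;
\item[(ii)] $p>q$, $d=np+q$ for an integer $n\geq0$, and $M(u)$ is invertible for all $u\neq0$.
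\end{enumerate}
Moreover, there is $R>0$ such that $L\subset\{|w|\leq R\}$ and, for small $(z,\eps)$, every zero $z$ of $F_\eps$ lies in the horn $\mathcal H$ in case {\rm(i)}, and in $\mathcal H\cup\mathcal C$ in case {\rm(ii)}, where
\[
\mathcal H=\{|u|\leq R|v|^k\},\qquad \mathcal C=\{|v|\leq R|u|\}.
\]
\end{lemma}

\begin{proof}
For $p=q$ we have arranged (i). Let $p>q$. If $M\equiv0$ and $h(u)=0$ with $u\neq0$, then $Df_P(u,0)$ vanishes on $\{0\}\times\C$ and, as $h$ is homogeneous, on $(u,0)$. Its rank is then at most $1$, which is impossible. So $M\equiv0$ gives (i). If $M\not\equiv0$, then $d=np+q$. This is not a multiple of $p$, so $h\equiv0$, and the rank condition along $\{v=0\}$ gives (ii).

A point outside $\mathcal H$ can be written as $(r^px,r^qy)$ with $r>0$, $|x|=1$ and $|y|<R^{-1/k}$. Take $R$ large and $(r,\eps)$ small. In case (i), $G(x,y,r,\eps)$ is uniformly close to $h(x)$, so it is not zero. In case (ii), $D_yG(x,y,r,\eps)$ is uniformly close to the invertible map $M(x)$, so
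\[
|G(x,y,r,\eps)-G(x,0,r,\eps)|\geq c|y|\qquad\text{for some }c>0.
\]
The radial degrees occurring in $F_\eps(u,0)$ are multiples of $p$ and at least $d$, hence at least $(n+1)p=d+p-q$. Thus $G(x,0,r,\eps)=O(r^{p-q})$. At a zero we get $|y|\leq Cr^{p-q}$, that is, $|v|\leq C|u|$. It remains to enlarge $R$ so that $R\geq C$.

For $r=\eps=0$, the same estimates show that $f_P(x,y)\neq0$ when $|x|=1$ and $0<|y|<R^{-1/k}$. By weighted homogeneity, $L\subset\{|w|\leq R\}$.
\end{proof}

\subsection{Moving the link in the cylinder}\label{sub:move}

At a point of $L$, Euler's relation shows that $Df_P$ vanishes on $(pw,q\rme^{\rmi\varphi})$, a vector transverse to $\C\times\Sph^1$. So the restriction of $f_P$ to $\C\times\Sph^1$ has rank $2$ along $L$, and $L$ is a compact smooth curve. For a small open disc $\Delta\subset\R^2$ about $0$, put
\[
Z=\{(w,\varphi,r,\eps)\in\C\times\Sph^1\times\Delta\mid |w|\leq2R,\ G(w,\rme^{\rmi\varphi},r,\eps)=0\}.
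\]
By compactness, on $Z$ we have $|w|<2R$, and the real $2\times3$ Jacobian matrix $J$ of $G$ with respect to $(w,\varphi)$ has rank $2$. Thus $Z$ is a closed submanifold of $\C\times\Sph^1\times\Delta$, and $Z\to\Delta$ is a proper submersion with central fibre $L$.

In the next lemma, the essential point is that $B_0$ does not depend on $w$.

\begin{lemma}\label{lem:lift}
Assume {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:main}. After shrinking $\Delta$, there is a vector field
\[
\xi=\partial_\eps+A(w,\varphi,r,\eps)\,\partial_w+\bigl(B_0(\varphi,r,\eps)+r^{p-q}B_1(w,\varphi,r,\eps)\bigr)\partial_\varphi
\]
tangent to $Z$. Here $A$ is the complex-valued velocity of $w$, the functions $B_0,B_1$ are real, and all three are smooth with compact support. In case {\rm(a)}, $B_0=0$.
\end{lemma}

\begin{proof}
It suffices to define $A,B_1$ on $Z$ and $B_0$ on $\Sph^1\times\Delta$. They can then be extended and cut off without changing these values over a smaller disc.

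\smallskip
\noindent\textbf{(a):} We have $\partial_\eps G=r^{-d}\theta(r^pw,r^q\rme^{\rmi\varphi})=r^{p-q}\Theta$ with $\Theta$ smooth. Put
\[
(A_1,B_1)=-J^{T}(JJ^{T})^{-1}\Theta\in\C\times\R,\qquad A=r^{p-q}A_1,\qquad B_0=0.
\]
Then $\xi G=0$ on $Z$.

\smallskip
\noindent\textbf{(b):} By Ehresmann's theorem, a proper submersion is locally trivial. So we can parametrise $Z$ by functions $w(s,r,\eps)$ and $\varphi(s,r,\eps)$ on $L\times\Delta$, where $s$ is arc length on the circles of $L$. By \eqref{M} and the implicit function theorem, for small $\Delta$ the zeros of $\partial_s\varphi$ form finitely many disjoint smooth graphs $s=s_j(r,\eps)$, on which $\partial_s^2\varphi\neq0$.

The critical values $\varphi_j=\varphi(s_j(0,0),0,0)$ are distinct. Choose smooth functions $\chi_j$ on the circle, equal to $1$ near $\varphi_j$ and to $0$ near the other critical values, and set
\[
B_0(\psi,r,\eps)=\sum_j\chi_j(\psi)\,(\partial_\eps\varphi)(s_j(r,\eps),r,\eps).
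\]
For small $\Delta$, the function $B_0(\varphi,r,\eps)-\partial_\eps\varphi$ on $L\times\Delta$ vanishes on each graph. Since $\partial_s\varphi$ vanishes only there, and to first order, Hadamard's lemma gives a smooth function $\sigma$ with
\[
B_0(\varphi,r,\eps)=\partial_\eps\varphi+\sigma\,\partial_s\varphi.
\]
The image in $Z$ of the field $\partial_\eps+\sigma\partial_s$ has the required form, with $A=\partial_\eps w+\sigma\,\partial_sw$ and $B_1=0$.
\end{proof}

\section{Ambient bi-Lipschitz $V$-triviality of semi-radial families}\label{sec:triv}

\begin{proposition}\label{prop:local}
Under {\rm(a)} or {\rm(b)}, the family $\{F_\eps\}$ is ambient bi-Lipschitz $V$-trivial along a neighbourhood of $\eps=0$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:flow} to a sum $X=X^1+X^2+X^3$. Fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

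\smallskip
\noindent\textbf{The horn.} The coordinates $(u,v)=(r^pw,r^q\rme^{\rmi\varphi})$, $r>0$, carry the field $\xi$ of Lemma~\ref{lem:lift} to
\begin{equation}\label{eq:push}
\partial_\eps+r^p(A,\rmi\rme^{\rmi\varphi}B_1)+r^q(0,\rmi\rme^{\rmi\varphi}B_0).
\end{equation}
Define, with value $0$ on $\{v=0\}$,
\[
X^1=r^p(A,\rmi\rme^{\rmi\varphi}B_1),\qquad
X^2=\chi\bigl(2R|u|/|v|\bigr)\,r^q(0,\rmi\rme^{\rmi\varphi}B_0).
\]
Lemma~\ref{lem:scale} with $(m,l)=(p,q)$ shows that $X^1$ is admissible. Since $B_0$ depends only on $(\varphi,r,\eps)$, the same lemma with $(m,l)=(q,q)$ shows that $X^2$ is admissible.

\smallskip
\noindent\textbf{The cone.} In case (i) of Lemma~\ref{lem:locate}, set $X^3=0$. In case (ii), a monomial of $f$ or $\theta$ with degrees $(i,j)$ satisfies $ip+jq\geq np+q$. Hence $i+j\geq n+1$, and equality forces $j\leq1$. In the coordinates $(u,v)=(\tau\rme^{\rmi\psi},\tau y)$, the maps $\tau^{-n-1}\theta$ and $\tau^{-n}D_vF_\eps$ are therefore smooth across $\tau=0$. The second equals $M(\rme^{\rmi\psi})$ at $\tau=\eps=0$, so it is invertible for $|y|\leq2R$ and $|\tau|,|\eps|\leq2\rho$, if $\rho>0$ is small. Put
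\[
X^3=-\chi(|y|/R)\,\chi(|\tau|/\rho)\,\chi(|\eps|/\rho)\,\bigl(0,(D_vF_\eps)^{-1}\theta\bigr),
\]
extended by $0$. This is $\tau$ times a smooth compactly supported function of $(y,\psi,\tau,\eps)$. It is admissible by Lemma~\ref{lem:scale}, with $m=l=1$ and the variables exchanged.

\smallskip
\noindent\textbf{Tangency.} Let $z\neq0$ be a zero of $F_\eps$, with $(z,\eps)$ small. By Lemma~\ref{lem:locate} there are two possibilities.

Suppose that $z\in\mathcal H$, so that $(z,\eps)$ comes from a point of $Z$. If $p=q$, then $B_0=0$ and $X^3=0$. If $p>q$, then $|u|/|v|\leq R|v|^{k-1}$ is small, so at $z$ the cut-off in $X^2$ equals $1$ and $X^3$ vanishes. Either way, $\partial_\eps+X$ equals \eqref{eq:push} at $(z,\eps)$. Now $F_\eps=r^dG$, $\xi r=\xi G=0$ on $Z$, and $J$ has rank $2$. This gives \eqref{eq:tangent}.

Suppose that we are in case (ii) and $z\in\mathcal C$. Then $X^1=X^2=0$ at $z$. Indeed, either $v=0$, or $2R|u|/|v|\geq2$ and $|w|\geq|v|^{1-k}/R$ is large. Hence $X=(0,-(D_vF_\eps)^{-1}\theta)$ at $z$, which again gives \eqref{eq:tangent}.
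\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:local}. If $d(P;\theta)>d$, every $F_{\eps_0}$ has principal part $f_P$, so the proposition applies with $F_{\eps_0}$ in place of $f$. The classes of ambient bi-Lipschitz $V$-equivalence then partition the parameter line into open sets. Since $\R$ is connected, there is only one class.
\end{proof}

\begin{corollary}\label{cor:braid}
Assertion $(*)$ holds if $p=q$, and also if $p>q$ and $f_P$ is independent of $\bar u$ or of $u$. In particular, it holds whenever $f_P$ is holomorphic.
\end{corollary}

\begin{proof}
For $p=q$, use (a). Otherwise, $D_uf_P$ is complex linear or antilinear, so it is invertible or zero. It cannot be zero at a point of $L$, where $J$ has rank $2$. Hence $\varphi$ has no critical point on $L$, and (b) applies.
\end{proof}

\begin{corollary}
A semi-radial $f$ with $p\geq q$ is ambient bi-Lipschitz $V$-equivalent to $f_P$ if $d(P;f-f_P)\geq d+p-q$, or if $p>q$ and \eqref{M} holds.
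\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\{f_P+\eps(f-f_P)\}$.
\end{proof}

\section{Counterexamples and further remarks}\label{sec:counter}

The zero set of $(u\bar u)^q-v^{2p}$ consists of horns of width comparable to $|v|^{p/q}$, on each of which $\arg v$ is constant. We choose a perturbation that makes $\arg v$ vary by about $|v|^{\delta/q}$ around one horn. This widens the horn when $1+\delta/q<p/q$.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Put $k=p/q$, $\beta=1+\delta/q<k$ and $\omega=\rme^{\rmi\pi/p}$. Both terms of $f$ have radial degree $d=2pq$. The connected components of $V(f)\setminus\{0\}$ are the $2p$ horns
\[
H_j=\{(u,\omega^jt)\mid t>0,\ |u|=t^k\},\qquad j=1,\dots,2p.
\]
On them, $D_vf$ is multiplication by $-2pv^{2p-1}\neq0$. So $f$ is semi-radial.

Choose $1\leq a\leq q$ with $ap\equiv\delta\pmod q$. Then $b=(d+\delta-ap)/q$ is a positive integer, and
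\[
\theta=\rmi\,(\re u)^a(\re v)^b
\]
has radial degree $d+\delta$. Fix $\eps\neq0$. We construct $2p+1$ arcs in $V(f+\eps\theta)$, no two of which can be sent into the same horn.

Since $\theta$ vanishes where $\re u=0$, the arcs
\[
\gamma_j(t)=(\rmi t^k,\omega^jt),\qquad j=1,\dots,2p,
\]
lie in $V(f+\eps\theta)$. For the last arc, let $|\psi|<\pi/(4p)$ and $s(\psi)=(\cos2p\psi)^{1/(2q)}$. At the point $(t^ks(\psi),t\rme^{\rmi\psi})$, $t>0$, the real part of $f+\eps\theta$ vanishes. The imaginary part vanishes exactly when
\[
\frac{\sin2p\psi}{s(\psi)^a\cos^b\psi}=\eps\,t^{\delta/q}.
\]
The left side is an odd increasing homeomorphism from $(-\pi/(4p),\pi/(4p))$ onto $\R$, with derivative $2p$ at $0$. So there is a continuous solution $\psi(t)$, and $|\psi(t)|\geq c\,t^{\delta/q}$ for small $t$ and some $c>0$. Set
\[
\gamma_0(t)=\bigl(t^ks(\psi(t)),\,t\rme^{\rmi\psi(t)}\bigr).
\]
The angle between $\rme^{\rmi\psi(t)}$ and any $\omega^j$ is at least $|\psi(t)|$, and the angle between distinct $\omega^i,\omega^j$ is at least $\pi/p$. Comparing $v$-coordinates, we find $c'>0$ such that, for small $t,t'>0$,
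\begin{equation}\label{eq:apart}
|\gamma_i(t)-\gamma_j(t')|\geq c'\min(t,t')^\beta\qquad(0\leq i<j\leq2p).
\end{equation}

Suppose that $\Phi:(V(f+\eps\theta),0)\to(V(f),0)$ is bi-Lipschitz. For small $t>0$, each path $\Phi(\gamma_j(t))$ stays in one horn, and it tends to $0$ with $t$. Two of the $2p+1$ paths, say those with indices $i<j$, lie in the same horn $H_l$. For every small $\tau>0$, both cross the circle $H_l\cap\{|v|=\tau\}$, at parameters $t$ and $t'$. This circle has diameter $2\tau^k$, so
\[
|\gamma_i(t)-\gamma_j(t')|=O(\tau^k).
\]
The norm is comparable to $|v|$ on $H_l$ and on the arcs near $0$, and $\Phi$ changes norms by a bounded factor. Hence $t$ and $t'$ are comparable to $\tau$. By \eqref{eq:apart}, $\tau^\beta=O(\tau^k)$ as $\tau\to0$, which contradicts $\beta<k$.
\end{proof}

Together, the two theorems determine the weights for which $(*)$ needs no extra hypothesis.

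\begin{corollary}
Fix coprime weights $P=(p,q)$. Assertion $(*)$ holds for all $f,\theta$ with $d(P;\theta)>d$ if and only if $|p-q|\leq1$. It holds for all $f,\theta$ with $d(P;\theta)=d$ if and only if $p=q$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main}(a) in one direction, and Theorem~\ref{thm:false} with $\delta=1$ or $\delta=0$ in the other.
\end{proof}

\begin{remark}
The polynomial $f$ of Theorem~\ref{thm:false} satisfies $V(f)\cap\{v=0\}=\{0\}$. In the terminology of \cite{MSS}, it is of Type-I and its obstruction locus is $\{0\}$. So the failure occurs already in \cite[Theorem 3.1]{MSS}, which is presented there as a consequence of \cite{KM}. The examples with $\delta>0$ also contradict \cite[Corollary 4.6]{MSS}, according to which every semi-radial polynomial is equivalent to its principal part. We do not assert that there is an error in \cite{KM} itself.
\end{remark}

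\begin{example}
Condition \eqref{M} reaches beyond closed braids in $\C\times\Sph^1$. Let $P=(2,1)$ and $f=u\bar u-v^4+\rmi(\re u)v\bar v$. Then $f(u,0)\neq0$ for $u\neq0$, and $L$ is given by
\[
\re w=\sin4\varphi,\qquad(\im w)^2=\cos^24\varphi+\cos4\varphi-1.
\]
The last expression has eight zeros on the circle, all simple. So $f$ is semi-radial, and $\varphi$ has eight non-degenerate critical points on $L$, with distinct values. By Theorem~\ref{thm:main}(b), assertion $(*)$ holds for this $f$ and every $\theta$ with $d(P;\theta)\geq4$. By Theorem~\ref{thm:false}, it fails for $u\bar u-v^4$, which has the same radial-type.
\end{example}

\end{document}
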